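\documentclass{article}

\usepackage[american]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BL}{\textup{\textbf{BL}}}
\newcommand{\LBL}{\textup{\textbf{LBL}}}
\newcommand{\W}{(\omega)[0,1]}
\newcommand{\N}{\mathbf{N}}

\begin{document}

\title{Proof Search in Basic Logic by Linear Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bova and Montagna: H\'ajek's logic \BL\ has an analytic calculus with sound and invertible rules, whose proof search takes time $2^{O(n)}$ on formulas with $n$ connectives and provides every unprovable formula with a countermodel in $\W$ and a certificate of linear size. We replace the integer part of a truth value by a real number in the unit interval, so that each connective becomes a piecewise linear operation on a square, with four pieces. The calculus then has a single rule schema, and checking a leaf is a single linear program. The search takes time $4^n n^{O(1)}$, and certificates of unprovability have at most $2n$ bits.
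\end{abstract}

\section{Introduction}

A continuous $t$-norm $*$ and its residuum $x \Rightarrow y=\max\{z : z*x\le y\}$ interpret a conjunction $\odot$ and an implication $\rightarrow$ on $[0,1]$. The formulas that take the value $1$ under all such interpretations are the theorems of H\'ajek's Basic Logic \BL\ \cite{Hajek,CEGT}. One algebra suffices to test them all, namely the ordinal sum $\W$ of $\omega$ copies of the standard \L ukasiewicz algebra \cite{AM,MPT}.

Baaz, H\'ajek, Montagna and Veith \cite{BHMV} showed that provability in \BL\ is \textbf{coNP}-complete. Their argument guesses how truth values are placed in the components of a finite ordinal sum, and enumerating such placements does not by itself give a $2^{O(n)}$ algorithm for formulas with $n$ connectives. Bova and Montagna \cite{BM} obtained that bound by proof search, building on the relational hypersequents of \cite{CFM}. Their rules are sound and invertible, and their reduction trees have height at most $n$ and branches of size $O(n^3)$. The leaves are checked in polynomial time, and an invalid leaf yields a countermodel and a certificate of size $O(n)$.

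Later work includes Vetterlein's analytic calculus for an extension of \BL\ by a connective that returns the greatest idempotent below its argument \cite{Vetterlein}, Ku\l acka's tableaux \cite{Kulacka}, and Vidal's solver based on satisfiability modulo theories \cite{Vidal}. Bongini, Ciabattoni and Montagna \cite{BCM} gave a general method for obtaining proof search calculi and \textbf{coNP} bounds, with \BL\ among its applications.

Here we prove that all the properties obtained in \cite{BM} are enjoyed by a different and much smaller calculus, called \LBL. To see where the saving comes from, recall that an inequality between fractional parts in \cite{BM} also asserts that all its formulas lie in one and the same component. Maintaining this side condition requires several families of rules, with exceptional cases for the top element. Testing a leaf then requires a structural invariant of reduction trees, a contraction of cycles and a topological sorting, which determine the inequalities to be handed to linear programming.

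We start instead from the observation that only the order of the components matters. Hence the index of a component may be a real unknown in $[0,1]$, with the index $1$ standing for the top element. A truth value is now a point of a square, and a sequent is a linear inequality between coordinates, with no side condition. One rule schema serves for both connectives in all positions, and the negation of a leaf \emph{is} a linear system. Integer parts reappear only at the end, when the indices in a solution are replaced by their ranks.

Several ingredients are borrowed. Reading rules off the case distinctions of truth functions goes back to Baaz and Ferm\"uller \cite{BF}, and closing branches by linear programming to H\"ahnle \cite{Haehnle}. Splitting on the cases of a most complex formula and rewriting all its occurrences at once is the strategy of \cite{BM}. Our first coordinate plays a role similar to that of the additional connective of \cite{Vetterlein}, and ordinal sums over dense index sets are familiar from the model theory of BL-chains \cite{CMM}. Our contribution is the use of the square, and the short proof it allows. We rely on three published results: the completeness of \BL\ for $\W$, the polynomial time solvability of linear programs, and, for hardness only, Cook's theorem.

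Section~\ref{sec:prelim} introduces the square and relates it to $\W$. Section~\ref{sec:rules} presents the calculus and bounds its reduction trees. Section~\ref{sec:axioms} deals with the leaves, and Section~\ref{sec:complexity} assembles the main theorem.

\section{Preliminaries}\label{sec:prelim}

Formulas are built from the \emph{atoms} $\bot,p_0,p_1,\ldots$ by the binary connectives $\odot$ and $\rightarrow$. The \emph{complexity} $c(A)$ is the number of occurrences of connectives in $A$, and $\neg A$ abbreviates $A\rightarrow\bot$. As in \cite{BM}, sizes are measured with a variable counting as one symbol, and we assume that the variables of an input formula of complexity $n$ are among $p_0,\ldots,p_n$.

\begin{definition}[the algebra {$\W$}]\label{def:W}
The algebra $\W$ has support $[0,\infty]$ and interprets $\bot$, $\odot$, $\rightarrow$ by $0$, $*$, $\Rightarrow$, where $\lfloor\infty\rfloor=\infty$ and
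\begin{align*}
s*t&=\begin{cases}
\min(s,t) & \text{if } \lfloor s\rfloor\ne\lfloor t\rfloor,\\
\max(\lfloor s\rfloor,\,s+t-\lfloor s\rfloor-1) & \text{if } \lfloor s\rfloor=\lfloor t\rfloor<\infty,\\
\infty & \text{if } s=t=\infty,
\end{cases}\\
s\Rightarrow t&=\begin{cases}
t & \text{if } \lfloor t\rfloor<\lfloor s\rfloor,\\
\lfloor s\rfloor+1-s+t & \text{if } \lfloor s\rfloor=\lfloor t\rfloor \text{ and } t<s,\\
\infty & \text{if } s\le t.
\end{cases}
\end{align*}
A \emph{valuation} into an algebra is a homomorphism from the formulas into it. A \emph{countermodel} of $A$ is a valuation $v$ into $\W$ with $v(A)<\infty$.
\end{definition}

The Hilbert system for \BL\ \cite{Hajek} enters only through the following completeness theorem \cite{AM,MPT}, which is also the starting point of \cite{BM}.

\begin{theorem}\label{thm:complete}
$\BL\vdash A$ if and only if $A$ has no countermodel.
\end{theorem}

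\begin{definition}[the square]\label{def:square}
The algebra $S$ has support $[0,1]\times[0,1)$. We call $a$ the \emph{level} and $x$ the \emph{fraction} of $(a,x)$. The constant $\bot$ is $(0,0)$, and the operations are given by the following table.
\[
\begin{array}{c|ll|ll}
\text{row} & \text{guard} & (a,x)\odot(b,y) & \text{guard} & (a,x)\rightarrow(b,y)\\ \hline
1 & a<b & (a,x) & a<b & (1,0)\\
2 & b<a & (b,y) & b<a & (b,y)\\
3 & a=b,\ x+y<1 & (a,0) & a=b,\ x\le y & (1,0)\\
4 & a=b,\ 1\le x+y & (a,\,x+y-1) & a=b,\ y<x & (a,\,1-x+y)
\end{array}
\]
\end{definition}

For each connective and each pair of arguments exactly one guard holds, and the corresponding value lies in $S$. The next lemma lets us pass between $S$ and $\W$ in both directions.

\begin{lemma}\label{lem:hom}
Let $\{0,1\}\subseteq L\subseteq[0,1]$, and let $r:L\to\N\cup\{\infty\}$ be strictly increasing, with $r(0)=0$ and $r(1)=\infty$. Then $L\times[0,1)$ is a subalgebra of $S$, and $h(a,x)=r(a)+x$ is a homomorphism from it into $\W$. Moreover, $h(a,x)=\infty$ exactly when $a=1$.
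\end{lemma}

\begin{proof}
Every value in the table has level $a$, $b$ or $1$, so we have a subalgebra. The last claim and $h(0,0)=0$ are clear. Put $s=h(a,x)$ and $t=h(b,y)$, so that $\lfloor s\rfloor=r(a)$ and $\lfloor t\rfloor=r(b)$. We compare Definition~\ref{def:W} with the table.
\begin{itemize}
\item If $a<b$, then $s*t=s$ and $s\Rightarrow t=\infty$, as in row 1.
\item If $b<a$, then $s*t$ and $s\Rightarrow t$ both equal $t$, as in row 2.
\item If $a=b<1$, then $s*t=r(a)+\max(0,x+y-1)$, while $s\Rightarrow t$ is $\infty$ for $x\le y$ and $r(a)+1-x+y$ for $y<x$, as in rows 3 and 4.
\item If $a=b=1$, then $s*t$ and $s\Rightarrow t$ both equal $\infty$, and all the values in rows 3 and 4 have level $1$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:square}
$\BL\vdash A$ if and only if $w(A)$ has level $1$ for every valuation $w$ into $S$. If $w(A)$ has level less than $1$, a countermodel of $A$ is obtained by replacing the levels of the variables by their ranks.
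\end{proposition}

\begin{proof}
Let $v$ be a countermodel of $A$. Apply Lemma~\ref{lem:hom} with $L=\{\frac{k}{k+1}:k\in\N\}\cup\{1\}$ and $r(\frac{k}{k+1})=k$. Define the \emph{lift} of $v$ to be the valuation $w$ into $S$ with $w(p)=(\frac{k}{k+1},x)$ if $v(p)=k+x$, $k\in\N$, $0\le x<1$, and $w(p)=(1,0)$ if $v(p)=\infty$. Then $v=h\circ w$, so $w(A)$ has level less than $1$.

Conversely, let $w(A)$ have level less than $1$. Let $L$ consist of $0$, $1$ and the levels of $w(p)$ for the variables $p$ of $A$. For $a\in L\setminus\{1\}$ let $r(a)$ be the \emph{rank} $|\{b\in L:b<a\}|$, and let $r(1)=\infty$. Put $v(p)=h(w(p))$ for the variables of $A$. By Lemma~\ref{lem:hom}, $v(A)=h(w(A))<\infty$. Theorem~\ref{thm:complete} completes the proof.
\end{proof}

\section{Rules and Reduction Trees}\label{sec:rules}

\begin{definition}[hypersequent]
For each formula $B$ we have two \emph{coordinates} $\lambda B$ and $\phi B$. \emph{Terms} are built from coordinates, $0$ and $1$ by addition and subtraction. A \emph{sequent} is an inequality $s<t$ or $s\le t$ between terms, and its \emph{negation} is $t\le s$ or $t<s$ respectively. For a set $\Gamma$ of sequents, $\overline{\Gamma}$ is the set of their negations. A \emph{hypersequent} is a finite set of sequents, with $\mid$ denoting union. It is \emph{atomic} if all its coordinates are coordinates of atoms.
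\end{definition}

\begin{definition}[satisfaction, validity]
A valuation $w$ into $S$ interprets $\lambda B$ and $\phi B$ as the level and the fraction of $w(B)$. It \emph{satisfies} a hypersequent if it makes at least one of its inequalities true. A hypersequent is \emph{valid} if every valuation into $S$ satisfies it. A valuation into $\W$ satisfies a hypersequent if its lift, defined as in the proof of Proposition~\ref{prop:square}, does.
\end{definition}

In this language, Proposition~\ref{prop:square} says that $\BL\vdash A$ if and only if $1\le\lambda A$ is valid.

The rules are read off the table. Let $P$ be $B\odot C$ or $B\rightarrow C$. In the half of the table for the main connective of $P$, write $\lambda B,\phi B,\lambda C,\phi C$ for $a,x,b,y$, and regard $a=b$ as the two inequalities $a\le b$ and $b\le a$. The guard of row $i$ becomes a set $\Gamma_i$ of at most three sequents, and its value becomes a pair of terms $(s_i,t_i)$. For a hypersequent $G$, let $G_i$ be the result of replacing $\lambda P$ by $s_i$ and $\phi P$ by $t_i$ throughout $G$. Coordinates of other formulas are left untouched.

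\begin{definition}[LBL]
The \emph{axioms} of \LBL\ are the valid atomic hypersequents. Its only rule schema is
\begin{equation}\label{rule}
\frac{\overline{\Gamma_1}\mid G_1\qquad \overline{\Gamma_2}\mid G_2\qquad \overline{\Gamma_3}\mid G_3\qquad \overline{\Gamma_4}\mid G_4}{G}\,,
\end{equation}
where the \emph{pivot} $P$ is a compound formula with a coordinate occurring in $G$.
\end{definition}

There is no cut rule, and the subformula property holds, since the only formulas that a premise can add to those of the conclusion are $B$ and $C$.

\begin{lemma}[soundness, invertibility]\label{lem:rule}
A valuation satisfies the conclusion of \eqref{rule} if and only if it satisfies all four premises.
\end{lemma}

\begin{proof}
Fix a valuation into $S$. There is exactly one $i$ for which it makes all the sequents of $\Gamma_i$ true. For $j\ne i$ it satisfies $\overline{\Gamma_j}$, hence the $j$th premise. It does not satisfy $\overline{\Gamma_i}$, and it gives $s_i,t_i$ the same values as $\lambda P,\phi P$. So it satisfies the $i$th premise if and only if it satisfies $G$.
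\end{proof}

\begin{definition}[reduction tree]
The tree $T_A$ has its root labeled by $1\le\lambda A$. A node with an atomic label is a leaf. Any other node has four children, labeled in order by the premises of \eqref{rule}, where the pivot is a most complex formula of its label (say, the lexicographically first).
\end{definition}

\begin{lemma}\label{lem:size}
If $c(A)=n$, then $T_A$ has height at most $n$, its labels have size $O(n^2)$, its branches have size $O(n^3)$, and its total size is $O(4^n n^2)$.
\end{lemma}

\begin{proof}
The coordinates of a pivot $P$ are absent from the premises, and all formulas introduced from that step on are less complex than $P$. Thus the pivots along a branch are distinct compound subformulas of $A$, and there are at most $n$ of them. Each step adds at most three sequents, so a label has at most $3n+1$ sequents.

Let $|B|=2c(B)+1$. Define the \emph{weight} of a term or sequent by counting $1$ for each occurrence of $0$ or $1$, and $|B|$ for each occurrence of $\lambda B$ or $\phi B$. Size is at most a constant times weight. For a pivot $P$ with immediate subformulas $B,C$ we have $|P|=|B|+|C|+1$. Hence, by the table, the terms $s_i,t_i$ and the sequents of $\Gamma_i$ have weight at most $|P|\le 2n+1$. So replacement never increases weight, and no sequent of $T_A$ is heavier than the root, whose weight is $2n+2$. The bounds follow, as a branch has at most $n+1$ nodes and the tree has fewer than $4^{n+1}$.
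\end{proof}

\section{Axioms and Countermodels}\label{sec:axioms}

We use Khachiyan's theorem \cite[Chapter~13]{Schrijver}: given a linear program with rational data, one can decide in polynomial time whether it has an optimal solution, and if so compute a rational one.

\begin{lemma}\label{lem:axiom}
There is a polynomial time algorithm that decides whether an atomic hypersequent $H$ is an axiom and, if it is not, returns a rational valuation into $S$ that does not satisfy $H$.
\end{lemma}

\begin{proof}
Put $\lambda\bot=\phi\bot=0$, and regard $\lambda p$ and $\phi p$ as real unknowns, for each variable $p$ of $H$. The valuations that do not satisfy $H$, restricted to these variables, are exactly the solutions of the system consisting of all the inequalities of $\overline{H}$ together with
\[
0\le\lambda p\le 1,\qquad 0\le\phi p<1 .
\]
Replace each strict inequality $s<t$ by $s+\varepsilon\le t$, add $0\le\varepsilon\le1$, and maximize $\varepsilon$. The system is solvable if and only if this linear program has a positive optimum, and an optimal solution then solves it. All other variables may be given the value $(0,0)$.
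\end{proof}

\begin{corollary}\label{cor:counter}
From a leaf of $T_A$ that is not an axiom, a countermodel of $A$ can be computed in time polynomial in $c(A)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:size} and~\ref{lem:axiom}, we can compute in polynomial time a valuation $w$ that does not satisfy the leaf. By Lemma~\ref{lem:rule}, applied along the branch, $w$ does not satisfy $1\le\lambda A$. Now take ranks as in Proposition~\ref{prop:square}.
\end{proof}

\begin{example}
Let $A$ be $\neg\neg p\rightarrow p$. Choosing premises $2,3,2$ gives the branch
\begin{gather*}
1\le\lambda A,\\
\lambda(\neg\neg p)\le\lambda p \ \mid\ 1\le\lambda p,\\
\lambda\bot<\lambda(\neg p) \ \mid\ \lambda(\neg p)<\lambda\bot \ \mid\ \phi\bot<\phi(\neg p) \ \mid\ 1\le\lambda p,\\
\lambda p\le\lambda\bot \ \mid\ \lambda\bot<\lambda\bot \ \mid\ \phi\bot<\phi\bot \ \mid\ 1\le\lambda p.
\end{gather*}
The system for the leaf amounts to $0<\lambda p<1$ and $0\le\phi p<1$, which is solved by $w(p)=(\frac12,0)$. The rank of $\frac12$ in $\{0,\frac12,1\}$ is $1$, so the countermodel has $v(p)=1$. Indeed $v(\neg\neg p)=\infty$ and $v(A)=1$.
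\end{example}

\section{Decidability and Complexity}\label{sec:complexity}

\begin{theorem}\label{thm:main}
The calculus \LBL\ is cut free, has the subformula property, and is sound and invertible with respect to every valuation into $S$ or into $\W$. Its axioms are recognizable in polynomial time. For a formula $A$ with $n$ connectives, the following hold.
\begin{enumerate}
\item[(i)] $\BL\vdash A$ if and only if $1\le\lambda A$ is derivable in \LBL, if and only if all the leaves of $T_A$ are axioms.
\item[(ii)] $T_A$ has height at most $n$, branches of size $O(n^3)$, and size $2^{O(n)}$.
\item[(iii)] In deterministic time $4^n n^{O(1)}=2^{O(n)}$ one can decide whether $\BL\vdash A$, and produce either a derivation or a countermodel in $\W$.
\item[(iv)] If $\BL\nvdash A$, this has a certificate of at most $2n$ bits, which can be verified, and turned into a countermodel, in polynomial time.
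\end{enumerate}
\end{theorem}

\begin{proof}
The opening claims and (ii) were established in Sections~\ref{sec:rules} and~\ref{sec:axioms}.

(i) By Proposition~\ref{prop:square}, $\BL\vdash A$ if and only if $1\le\lambda A$ is valid. If it is valid, so are all the leaves of $T_A$, by invertibility. If all the leaves are axioms, then $T_A$ is a derivation of $1\le\lambda A$. If $1\le\lambda A$ is derivable, it is valid, by soundness.

(iii) Build $T_A$ and test its leaves, of which there are at most $4^n$. Each node costs polynomial time, by Lemmas~\ref{lem:size} and~\ref{lem:axiom}. Return $T_A$ if all the leaves are axioms, and otherwise apply Corollary~\ref{cor:counter}.

(iv) A branch is named by a word of length at most $n$ over $\{1,2,3,4\}$. Given such a word, the verifier builds the corresponding path and accepts if it ends in a leaf that is not an axiom. This takes polynomial time, and by (i) some word is accepted exactly when $\BL\nvdash A$. Corollary~\ref{cor:counter} supplies the countermodel.
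\end{proof}

We finish by recovering the theorem of \cite{BHMV}. Hardness can be proved directly by rounding at $\frac12$, a familiar device from \L ukasiewicz logic (compare \cite{Hajek,Goldstern}).

\begin{corollary}
Provability in \BL\ is \textup{\textbf{coNP}}-complete.
\end{corollary}

\begin{proof}
Membership follows from Theorem~\ref{thm:main}(iv). Deciding whether a nonempty set $\Phi$ of nonempty classical clauses is unsatisfiable is \textbf{coNP}-hard \cite{Cook}. Given $\Phi$, form in polynomial time
\[
A=\neg\bigodot_{K\in\Phi}B_K,\qquad\text{where}\quad B_K=\neg\bigodot_{\ell\in K}\neg(\ell\odot\ell).
\]
On the subalgebra $\{0,\infty\}$ of $\W$ the connectives are classical, and $B_K$ expresses the clause $K$. So if $\Phi$ is satisfiable, $A$ has a countermodel.

Suppose that $\Phi$ is unsatisfiable, and let $v$ be a valuation into $\W$. Call a variable $p$ true when $v(p)>\frac12$. Every false literal $\ell$ has $v(\ell)\le\frac12$, because $v(p)>\frac12$ implies $v(\neg p)=\max(0,1-v(p))<\frac12$. Hence $v(\ell\odot\ell)=0$. Some clause $K$ has only false literals, so $v(B_K)=0$. Since $0*s=s*0=0$ for all $s$, we get $v(A)=\infty$. By Theorem~\ref{thm:complete}, $\BL\vdash A$ if and only if $\Phi$ is unsatisfiable.
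\end{proof}

\end{document}
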